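# A one-identity proof of the adapted Wasserstein formula for filtered Gaussian processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gunasingam and Wong computed the adapted 2-Wasserstein distance between filtered Gaussian processes and determined the optimal Gaussian couplings. We prove their theorem in full by writing the cost of every bicausal coupling as the claimed minimum plus an explicit sum of squares. The proof uses only the singular value decomposition and the tower property. It needs no dynamic programming, no reduction to Gaussian couplings and no matrix inequality. The same identity gives the Procrustes representation and all optimal couplings, Gaussian or not. We also deduce the formula for degenerate Gaussian laws and the completion theorem.

## 1. The theorem

Fix $N,d\ge1$ and put $n=Nd$. Vectors in $\mathbb R^n$ are split into $N$ time blocks of length $d$, and matrices into $d\times d$ blocks. The *time* of an index $k\in\{1,\dots,n\}$ is $\lceil k/d\rceil$. We write $\|\cdot\|_F$, $\|\cdot\|_{\rm op}$ and $\|\cdot\|_*$ for the Frobenius norm, the operator norm and the sum of the singular values.

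A *filtered process* $\mathbb X$ is a probability space with a filtration $(\mathcal F_t)_{t=1}^N$ and an adapted, square-integrable, $\mathbb R^d$-valued process $X$. Let $\mathbb Y$ be another, with filtration $(\mathcal G_t)$ and process $Y$. A coupling $\pi$ of the two probability spaces is *bicausal* if, for all $t$,

$$\mathcal F_N\perp\mathcal G_t\ \text{ given }\mathcal F_t,\qquad \mathcal G_N\perp\mathcal F_t\ \text{ given }\mathcal G_t.$$

The first conditional independence says that

$$\mathbb E_\pi[Z\mid\mathcal F_t\vee\mathcal G_t]=\mathbb E[Z\mid\mathcal F_t]\quad\text{for all integrable $\mathcal F_N$-measurable }Z,\tag{1}$$

and the second is symmetric. The adapted Wasserstein distance is defined by

$$\mathcal{AW}_2^2(\mathbb X,\mathbb Y)=\inf_{\pi\text{ bicausal}}\mathbb E_\pi|X-Y|^2.$$

Let $\mathscr L$ be the set of block lower triangular $n\times n$ matrices, and $\mathscr O$ the group of block diagonal orthogonal matrices. For $a\in\mathbb R^n$ and $L\in\mathscr L$, the *filtered Gaussian process* $\mathbb G^{a,L}$ is $X=a+L\varepsilon$. Here $\varepsilon$ is the canonical process on $(\mathbb R^n,\mathcal N(0,I))$, and $\mathcal F_t=\sigma(\varepsilon_1,\dots,\varepsilon_t)$. For a second process $\mathbb G^{b,M}$ we write $Y=b+M\varepsilon'$. No rank assumption is made on $L$ or $M$.

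Let $P=\operatorname{diag}(P_1,\dots,P_N)$ with $\|P_t\|_{\rm op}\le1$. Define $\pi^P$ as the law of $(\varepsilon,\varepsilon')$ when

$$\varepsilon'=P\varepsilon+(I-PP^\top)^{1/2}\zeta,$$

where $\zeta$ is an independent copy of $\varepsilon$. This is the Gaussian coupling with $\mathbb E[\varepsilon'\varepsilon^\top]=P$.

Finally, let $C_t=(L^\top M)_{t,t}$ and $r_t=\operatorname{rank}C_t$. Fix any singular value decomposition $C_t=U_t\Sigma_tV_t^\top$, with singular values in decreasing order, and put

$$\mathscr P(C_t)=\left\{V_t\begin{pmatrix}I_{r_t}&0\\0&K\end{pmatrix}U_t^\top:\ \|K\|_{\rm op}\le1\right\}.$$

**Theorem 1** (Gunasingam–Wong [GW26]). *Let $a,b\in\mathbb R^n$ and $L,M\in\mathscr L$.*

**(a)** *We have $\mathcal{AW}_2^2(\mathbb G^{a,L},\mathbb G^{b,M})=|a-b|^2+D(L,M)^2$, where*

$$D(L,M)^2=\|L\|_F^2+\|M\|_F^2-2\sum_{t=1}^N\|C_t\|_*.$$

**(b)** *Every $\pi^P$ is bicausal. It is optimal if and only if $P_t\in\mathscr P(C_t)$ for all $t$. In particular, $P_t=V_tU_t^\top$ gives an optimal Gaussian coupling.*

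**(c)** *We have $D(L,M)=\min_{Q\in\mathscr O}\|L-MQ\|_F$, and the minimizers are the $Q\in\mathscr O$ with $Q_t\in\mathscr P(C_t)$ for all $t$. The function $D$ is a pseudo-metric, and $D(L,M)=0$ if and only if $L=MQ$ for some $Q\in\mathscr O$.*

Parts (a) and (b), with the pseudo-metric property, are the main theorem of [GW26], Theorem 3.6 there. The rest of (c) is its Theorem 3.11 and Proposition 3.8.

*A convention.* The covariance matrix displayed in [GW26, Lemma 3.3] has $P=\mathbb E[\varepsilon\varepsilon'^\top]$. The cost formula and optimality criterion of that paper require $P=\mathbb E[\varepsilon'\varepsilon^\top]$, which is how $P$ is defined in its Proposition 2.9. We use the latter convention. Under the former, replace $P_t$ by $P_t^\top$ in (b).

## 2. Previous proofs and what is new

For non-degenerate Gaussian laws, the formula is due to Gunasingam and Wong [GW25] when $d=1$, and to Acciaio, Hou and Pammer [AHP] for all $d$. Both use dynamic programming. The block Procrustes expression appears in Nejatbakhsh, Geadah, Williams and Lipshutz [NGWL], as a minimum over a restricted class of couplings. The filtered formula was obtained independently of [GW26] by Acciaio, Bartl, Grass, Hou and Pammer [ABGHP]. They present it as following from [GW25, AHP], and I do not compare the details of that derivation here.

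**The proof in [GW26]** is given in outline and has four steps. It invokes a dynamic programming principle. A backward induction then shows that Gaussian couplings suffice. Next it quotes the classification of Gaussian bicausal couplings from [AHP]. Finally it solves a trace maximization problem, whose equality cases are worked out in an appendix.

**The shortest earlier route I know** already avoids dynamic programming. Jiang and Lim [JL, Introduction] use it to compute the distance between non-degenerate scalar processes. For general $d$, its lower bound appears in the proof of [GW26, Theorem 7.5]. Assembled into a proof of the whole theorem, it runs as follows.

1. Under a bicausal coupling, noises at different times are uncorrelated.
2. The cross-covariance $P_t$ of the noises at time $t$ is a contraction.
3. By von Neumann's trace inequality, or nuclear–operator norm duality, $\operatorname{tr}(C_tP_t)\le\|C_t\|_*$.
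4. A separate matrix argument finds the contractions giving equality, including when $C_t$ is singular [GW26, Proposition 2.7].
5. The couplings $\pi^P$ are bicausal, so the bound is attained.

**What is new** is a proof that keeps steps 1 and 5 and replaces steps 2–4 by the scalar identity $2xy=x^2+y^2-(x-y)^2$. We rotate the noises before computing the cost, so no optimization over matrices arises. The result is the exact identity (2) below. The value, the optimizers and the Procrustes formula are all read off from it, and singular $C_t$ need no separate treatment.

Step 1 is borrowed from the sources above, and also appears in the proof of [AHP, Theorem 2.2]. Alignment by singular vectors is the classical solution of the Procrustes problem [S]. When $d=1$, our computation of the value is essentially that of [JL]. The gain is in the full theorem, with arbitrary dimension, arbitrary ranks and the description of the optimizers.

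## 3. Proof of Theorem 1

Let $u_1,\dots,u_n$ be the columns of $U=\operatorname{diag}(U_t)$ and $v_1,\dots,v_n$ those of $V=\operatorname{diag}(V_t)$. Let $\sigma_1,\dots,\sigma_n\ge0$ be the diagonal entries of $\operatorname{diag}(\Sigma_t)$, so that $\sum_k\sigma_k=\sum_t\|C_t\|_*$. Put

$$\xi=U^\top\varepsilon,\qquad\eta=V^\top\varepsilon'.$$

Each is a standard Gaussian vector. Their scalar coordinates $\xi_k,\eta_k$ depend only on the noises at the time of $k$.

**The identity.** *For every bicausal coupling $\pi$,*

$$\boxed{\ \mathbb E_\pi|X-Y|^2=|a-b|^2+D(L,M)^2+\sum_{k=1}^n\sigma_k\,\mathbb E_\pi(\xi_k-\eta_k)^2.\ }\tag{2}$$

*Proof.* Since $X-a=\sum_j\xi_jLu_j$ and $Y-b=\sum_k\eta_kMv_k$,

$$\mathbb E_\pi\langle X-a,Y-b\rangle=\sum_{j,k}\langle Lu_j,Mv_k\rangle\;\mathbb E_\pi[\xi_j\eta_k].$$

When $j\ne k$, one of the two factors vanishes.

- If $j$ and $k$ have the same time $t$, the first factor is an off-diagonal entry of $U_t^\top C_tV_t=\Sigma_t$.
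- If $k$ has time $s$ and $j$ has a later time, then (1) gives $\mathbb E_\pi[\xi_j\mid\mathcal F_s\vee\mathcal G_s]=\mathbb E[\xi_j\mid\mathcal F_s]=0$. As $\eta_k$ is $\mathcal G_s$-measurable, the second factor is zero. The case where $k$ has the later time is symmetric.

When $j=k$, the first factor is $\sigma_k$ and the second is $1-\frac12\mathbb E_\pi(\xi_k-\eta_k)^2$. Substituting into

$$\mathbb E_\pi|X-Y|^2=|a-b|^2+\|L\|_F^2+\|M\|_F^2-2\,\mathbb E_\pi\langle X-a,Y-b\rangle$$

gives (2). ∎

**Proof of (a).** Under $\pi^P$ the pairs $(\varepsilon_t,\varepsilon'_t)$ are independent over $t$. The future of each noise is therefore independent of the joint past, so $\pi^P$ is bicausal. The sum in (2) is always nonnegative. It vanishes for $P=VU^\top$, because then $\varepsilon'=VU^\top\varepsilon$ and so $\eta=\xi$. This proves (a). It also shows that

$$\text{a bicausal coupling is optimal}\iff\xi_k=\eta_k\ \text{ a.s. whenever }\sigma_k>0.\tag{3}$$

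**Proof of (b).** Under $\pi^P$ we have $R:=\mathbb E[\eta\xi^\top]=V^\top PU$. If $\xi_k=\eta_k$ a.s., then for all $j$ the scalar entries of $R$ satisfy

$$R_{jk}=\mathbb E[\eta_j\eta_k]=\delta_{jk},\qquad R_{kj}=\mathbb E[\xi_k\xi_j]=\delta_{jk}.$$

By (3), optimality thus forces $V_t^\top P_tU_t=\operatorname{diag}(I_{r_t},K_t)$ for some $K_t$, and $\|K_t\|_{\rm op}\le\|P_t\|_{\rm op}\le1$. Conversely, this form gives $\mathbb E(\xi_k-\eta_k)^2=2-2R_{kk}=0$ whenever $\sigma_k>0$.

**Proof of (c).** For $Q\in\mathscr O$, the coupling $\pi^Q$ has $\varepsilon'=Q\varepsilon$, so its cost is $|a-b|^2+\|L-MQ\|_F^2$. The formula for $D$ and its minimizers follow from (a) and (b). Thus $D(L,M)$ is the distance between the orbits of $L$ and $M$ under a group of isometries, and so it is a pseudo-metric. Since the minimum is attained, $D(L,M)=0$ exactly when $L=MQ$ for some $Q\in\mathscr O$. ∎

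This completes the proof of the main theorem.

**Remark.** Criterion (3) also describes the non-Gaussian optimizers. These are left aside in [GW26], and were described for non-degenerate scalar processes in [GW25, Corollary 4.4]. The identity is quantitative as well: if a bicausal coupling has cost within $\delta$ of the minimum, then $\mathbb E(\xi_k-\eta_k)^2\le\delta/\sigma_k$ whenever $\sigma_k>0$.

## 4. Gaussian laws and their completion

We now deduce the companion results [GW26, Theorems 3.12 and 3.17, Corollary 3.18]. The only outside fact used is that $\mathcal{AW}_2$ satisfies the triangle inequality on filtered processes [BBP]. Square brackets denote scalar entries, and $L_{\cdot,t}$ is the $t$-th block column of $L$.

For a law $\mu$ on $\mathbb R^n$, let $\mathbb X^\mu$ be the canonical process under $\mu$ with its natural filtration. Following [GW26], a *minimal Cholesky factor* of a covariance matrix $A$ is a lower triangular $L$ with nonnegative diagonal such that $LL^\top=A$ and column $k$ vanishes whenever $L_{[k,k]}=0$.

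Such a factor exists. Take a random vector $Z$ with mean $a$ and covariance $A$, and apply Gram–Schmidt in $L^2$ to the coordinates of $Z-a$. Let $e_{[k]}$ be the normalized $k$-th residual, or $0$ if that residual vanishes. Then

$$Z=a+Le,\qquad L=\mathbb E[(Z-a)e^\top],\tag{4}$$

and $L$ has the required properties.

**Theorem 2** ([GW26]).

**(a)** *Let $\mu=\mathcal N(a,LL^\top)$, where $L$ is a minimal Cholesky factor or an invertible element of $\mathscr L$. Then $\mathcal{AW}_2(\mathbb G^{a,L},\mathbb X^\mu)=0$. Consequently, if $\nu=\mathcal N(b,MM^\top)$ with $M$ also of one of these kinds, then*

$$\mathcal{AW}_2^2(\mathbb X^\mu,\mathbb X^\nu)=|a-b|^2+D(L,M)^2.$$

**(b)** *Modulo distance zero, the filtered Gaussian processes form a complete metric space in which the non-degenerate Gaussian laws are dense. This space is therefore the $\mathcal{AW}_2$-completion of the Gaussian laws.*

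*Proof.* (a) Couple the two spaces by the law of $(\varepsilon,X)$, where $X=a+L\varepsilon$. The cost is zero, so it suffices to check bicausality. One direction holds because $X_{1:t}$ is a function of $\varepsilon_{1:t}$. For the other, write

$$X=a+\sum_{s\le t}L_{\cdot,s}\varepsilon_s+\sum_{s>t}L_{\cdot,s}\varepsilon_s.$$

The first sum is a function of $X_{1:t}$. For invertible $L$, this holds because $L^{-1}\in\mathscr L$. For minimal $L$, forward substitution recovers each $\varepsilon_{[k]}$ with $L_{[k,k]}>0$ from $X_{[1]},\dots,X_{[k]}$, and the other coordinates of $\varepsilon$ multiply zero columns.

The second sum is independent of $\varepsilon_{1:t}$. Hence the conditional law of $X$ given $\varepsilon_{1:t}$ depends only on $X_{1:t}$, as required. The distance formula follows from Theorem 1 and the triangle inequality.

(b) By Theorem 1(c), $D(L,0)=\|L\|_F$ and $D(L,M)\le\|L-M\|_F$. By the equality, the parameters $(a,L)$ along a Cauchy sequence are bounded, so a subsequence of them converges in Euclidean norm. By the inequality, that subsequence converges in $\mathcal{AW}_2$, and hence so does the whole sequence.

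For density, $L+\delta I$ is invertible for all small $\delta>0$, and $D(L,L+\delta I)\le\delta\sqrt n$. By (a), $\mathbb G^{a,L+\delta I}$ is at distance zero from a non-degenerate Gaussian law. Also by (a), every Gaussian law belongs to the space. ∎

## 5. A by-product for non-Gaussian processes

The proof of (2) used only that the noises are martingale differences with identity covariance. Every filtered process is a linear image of such a noise, provided the noise dimension may vary with time.

For a filtered process $\mathbb X$, take $\mathcal F_0$ trivial and define, for the whole path $X\in\mathbb R^n$,

$$\Delta_t=\mathbb E[X\mid\mathcal F_t]-\mathbb E[X\mid\mathcal F_{t-1}],\qquad\Gamma_t=\operatorname{Cov}(\Delta_t).$$

Define $\Gamma'_t$ in the same way for $\mathbb Y$.

**Proposition 3.** *Let $\mathbb X,\mathbb Y$ be any filtered processes, with means $a,b$. For any factorizations $\Gamma_t=L_tL_t^\top$ and $\Gamma'_t=M_tM_t^\top$,*

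$$\mathcal{AW}_2^2(\mathbb X,\mathbb Y)\ge|a-b|^2+\sum_{t=1}^N\left(\operatorname{tr}\Gamma_t+\operatorname{tr}\Gamma'_t-2\|L_t^\top M_t\|_*\right).\tag{5}$$

*Proof.* We have

$$\|L_t^\top M_t\|_*=\operatorname{tr}\big[(L_t^\top\Gamma'_tL_t)^{1/2}\big]=\operatorname{tr}\big[(M_t^\top\Gamma_tM_t)^{1/2}\big],$$

so the right side of (5) does not depend on the choice of either factor. Choose factors of full column rank, with no columns if the rank is zero.

Since $\Delta_t$ lies a.s. in the range of $\Gamma_t$, we have $\Delta_t=L_t\varepsilon_t$ with $\varepsilon_t=(L_t^\top L_t)^{-1}L_t^\top\Delta_t$. This vector is $\mathcal F_t$-measurable, has identity covariance, and satisfies $\mathbb E[\varepsilon_t\mid\mathcal F_{t-1}]=0$. Moreover $X=a+\sum_tL_t\varepsilon_t$ and $\mathbb E|X-a|^2=\sum_t\operatorname{tr}\Gamma_t$. Treat $Y$ in the same way.

Rotate the two noises at time $t$ using a singular value decomposition of the possibly rectangular matrix $L_t^\top M_t$. The off-diagonal terms vanish for the same two reasons as in (2). The cost of any bicausal coupling is therefore the right side of (5) plus one nonnegative term $\sigma\,\mathbb E(\xi-\eta)^2$ for each singular value $\sigma$. ∎

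For filtered Gaussian processes we may take $L_t=L_{\cdot,t}$ and $M_t=M_{\cdot,t}$, and (5) is an equality. In that case it is the columnwise Bures–Wasserstein decomposition of [GMWW, Section 2.1].

Proposition 3 contains the adapted Gelbrich bound [GW26, Theorem 7.5]. The hypothesis there is that, for each of the two laws, the residual process $e$ in (4) is a martingale difference sequence in the natural filtration. Then $\Delta_t=L_{\cdot,t}e_t$ and $\Gamma_t=L_{\cdot,t}L_{\cdot,t}^\top$, with $L$ the minimal Cholesky factor, and likewise for the second law. By Theorem 2(a), the right side of (5) is the squared adapted distance between the Gaussian laws with the same means and covariances.
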